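# Electroweak corrections to the Jacobian peak in W production at all orders in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electroweak and QCD corrections to the charged-lepton transverse-momentum spectrum in $pp\to W^\pm\to\ell^\pm\nu+X$ are combined at order $\alpha\alpha_s^n$ for every $n$, up to terms of relative order $\alpha\Gamma_W/M_W$. In the variable conjugate to $\ln p_T$, the corrections to the decay and the interference between production and decay become explicit factors that multiply the production spectra. These factors contain no $\alpha_s$, parton densities or quark charges. The interference factor is obtained in closed form. When the QCD recoil is large compared with the width, it moves the Jacobian peak as a change of mass $\delta M_W=-\alpha\Gamma_W/4\simeq-3.8$ MeV would. The corresponding term vanishes for the transverse mass and for $Z$ production.

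PACS: 12.15.Lk, 12.38.Cy, 14.70.Fm

## 1. Introduction

The $W$ mass is measured at the LHC mainly from the Jacobian peak of the charged-lepton transverse momentum $p_T$. The peak is shaped at once by the width of the boson, by its QCD recoil and by photon radiation, so electroweak (EW) and QCD corrections cannot be treated separately.

Balossini et al. [1] proposed an additive and a factorized rule for combining them. The two rules differ at order $\alpha\alpha_s$, by a few per cent near the peak, and this difference was taken as the uncertainty. The $\mathcal O(\alpha\alpha_s)$ terms have since been calculated. The peak, however, requires QCD to all orders, and the photons that connect production and decay have not been included analytically at that level.

This paper gives a combination formula that includes them and holds at every order in $\alpha_s$. Section 2 reviews the existing calculations and states the formula, Section 3 derives it, and Section 4 evaluates its consequences. Throughout, $M$ and $\Gamma$ are the pole mass and width of the $W$. The lepton is bare and has mass $m$, terms of order $m^2/M^2$ are dropped, and $L=\ln(M^2/m^2)$.

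## 2. Status of theoretical calculations

### 2.1 Higher-order QCD/EW calculations and tools

Near the resonance, EW corrections separate into three gauge-invariant classes: corrections to production, corrections to decay, and non-factorizable soft-photon exchange between the two. The remainder is of relative order $\alpha\Gamma/M$.

Dittmaier, Huss and Schwinn computed the last two classes at $\mathcal O(\alpha\alpha_s)$ [2,3]. They found the non-factorizable terms numerically to be below 0.1%, and argued that their diagrammatic factorization extends to $\mathcal O(\alpha\alpha_s^n)$. Production corrections are known at $\mathcal O(\alpha\alpha_s)$ [4], and off-shell calculations exist at the same order [5]. Beyond it, there are $\mathcal O(\alpha\alpha_s^2)$ threshold corrections to inclusive $Z$ production [6] and two-loop non-factorizable virtual corrections [7].

Mixed transverse-momentum resummation is available for a stable boson [8] and, at next-to-leading logarithmic accuracy, for the lepton pair [9]. The photon radiator of [9] does not depend on the lifetime of the boson. Matched generators combine NLO corrections with parton showers [10].

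The closest all-order framework is that of Balsach, Marinelli and Tackmann [11], which builds on [12]. It combines resummed production with the corrected decay and leaves the non-factorizable part as a separate remainder.

The non-factorizable part is suppressed by $\Gamma/M$ in inclusive observables [13], and it produces shifts of order $\alpha\Gamma$ in $W$-pair line shapes [14]. Soft photons from an unstable $W$ were exponentiated in [15]. The description of a resonance by a Wilson line of finite length comes from unstable-particle effective theory [16], and was used for top-decay endpoints in [17]. I use these ideas below.

### 2.2 Combination of EW and QCD corrections

The rules of [1] are

$$
\sigma_{\rm add}=\sigma_{\rm QCD}+\sigma_{\rm EW,PS}-\sigma_{\rm PS},\qquad
\sigma_{\rm mult}=\Big(1+\frac{\sigma_{\rm QCD}-\sigma_{\rm PS}}{\sigma_{\rm Born}}\Big)\sigma_{\rm EW,PS}. \tag{1}
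$$

Here $\sigma_{\rm QCD}$ is the matched QCD spectrum, and PS denotes a QCD shower applied to the Born or to the EW-corrected events.

To replace them, consider the lepton spectrum at fixed pseudorapidity $\eta$, inclusive over all other particles. For real $t$, define

$$
\tilde\sigma(t,\eta)=\int dp_T\Big(\frac{2p_T}{M}\Big)^{-iMt}\frac{d\sigma}{dp_T\,d\eta},\qquad
\tilde K(t)=\int_0^1dx\,x^{-iMt}K(x). \tag{2}
$$

The first is a Fourier transform in $\ln p_T$ and is inverted as such.

Three *production spectra* are needed. They are computed with a two-body decay and normalized with the corrected leptonic width:

- $\sigma_\ell$ is the ordinary charged-lepton spectrum.
- $\sigma_\nu$ is the neutrino spectrum.
- $\sigma_L=3\sigma_{\rm iso}-\sigma_\ell-\sigma_\nu$, where $\sigma_{\rm iso}$ is the spectrum for an isotropic decay.

They contain the line shape, all QCD corrections and the factorizable EW corrections to production.

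**Main result.** At first order in $\alpha$ and at every order in $\alpha_s$, up to relative corrections of order $\alpha\Gamma/M$ times logarithms,

$$
\boxed{\;\tilde\sigma=F(\Gamma t)\,\Big[\tilde K\,\tilde\sigma_\ell+\tilde K_L\,(\tilde\sigma_L-\tilde\sigma_\ell)+\tilde K_\nu\,(\tilde\sigma_\nu-\tilde\sigma_\ell)\Big]\;} \tag{3}
$$

With $y=1-x$, the decay kernels are $K=\delta(1-x)+\frac{\alpha}{2\pi}[k(x)]_+$ and

$$
\begin{aligned}
k(x)&=\frac{1+x^2}{y}\,(L+2\ln x)-\frac{4x}{y}-y\,(2x+\ln y),\\
K_L(x)&=\frac{\alpha}{\pi}\,\frac{y^2}{x^2}\Big(\frac xy+\ln y\Big),\qquad
K_\nu(x)=-\frac{\alpha}{2\pi}\,\frac{y^3}{x^2}\,(x+\ln y).
\end{aligned} \tag{4}
$$

The non-factorizable factor satisfies $F(0)=1$ and $F(-\gamma)=F(\gamma)^*$. For $\gamma>0$,

$$
F(\gamma)=\gamma\int_0^\infty dr\,e^{-\gamma r+E(r)}, \tag{5}
$$

$$
E(r)=-\frac{\alpha}{2\pi}\int_{-1}^1dc\;\bar w(c)\Big[\ln\Big(1+\frac{c}{1+r}\Big)+\ln\Big(1-\frac cr-i0\Big)\Big],\qquad
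\bar w(c)=\frac{\operatorname{sgn}c-c}{1-c}. \tag{6}
$$

The exponential in (5) sums repeated photon exchange between eikonal lines, but completeness is claimed only at first order in $\alpha$.

To my knowledge, the factor $F$, its independence of QCD at all orders, and the shift that follows from it are new. The bracket in (3) is an explicit one-dimensional form of the known production–decay factorization [3,11,12].

## 3. Analytical results

The derivation uses the pole expansion described in Section 2.1, the inclusive cancellation of [13], and the standard leading-power factorization of soft radiation [16,18]. The last of these states that soft gluons and photons couple to energetic or nearly on-shell particles only through Wilson lines along their classical paths.

### 3.1 Corrections to the decay

Let the lepton have direction $\mathbf n$ and energy fraction $x$ in the $W$ rest frame. Summed over everything else, the decay matrix is invariant under rotations about $\mathbf n$. It is therefore diagonal in the $W$ spin projection along $\mathbf n$.

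Let $\rho_\ell(\mathbf n)$, $\rho_L(\mathbf n)$ and $\rho_\nu(\mathbf n)$ be the probabilities that this projection takes the value allowed in the Born decay, zero, and the opposite value. The normalized decay distribution is then

$$
dP=\frac{3\,d\Omega}{4\pi}\,dx\sum_{h=\ell,L,\nu}K_h(x)\,\rho_h(\mathbf n),\qquad K\equiv\sum_hK_h,\qquad\int_0^1K\,dx=1. \tag{7}
$$

The lepton four-momentum is $x$ times that of a two-body decay in the same direction. This relation is linear, so it also holds in the laboratory: $\eta$ is unchanged and $p_T$ is multiplied by $x$.

The factorizable spectrum is thus a sum of three multiplicative convolutions, whatever the momentum distribution and polarization of the boson. The weights $3\rho_h/4\pi$ generate the three production spectra, because $\rho_\nu(\mathbf n)=\rho_\ell(-\mathbf n)$ and $\sum_h\rho_h=1$. Taking the transform (2) gives the bracket in (3). The same decomposition is familiar for fragmentation in $e^+e^-$ annihilation [19].

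For the kernels, let $x_\nu=1-\xi$ and $\mathbf n_\nu$ be the energy fraction and direction of the neutrino, and let $\phi$ be its azimuth about $\mathbf n$. For massless leptons, the polarized rate for $W\to\ell\nu\gamma$ is [20]

$$
dP=\frac{\alpha}{2\pi}\,\frac{3\,d\Omega}{4\pi}\,\frac{d\phi}{2\pi}\,dx\,d\xi\;
\frac{y}{\xi\,(y+\xi)^2}\Big[x^2\rho_\ell(\mathbf n)+(1-\xi)^2\rho_\ell(-\mathbf n_\nu)\Big],\qquad 0<\xi<x. \tag{8}
$$

This is the neutral-boson result multiplied by the radiation-zero factor $y^2/(y+\xi)^2$.

The angle $\chi$ between $\mathbf n$ and $-\mathbf n_\nu$ satisfies

$$
s\equiv\sin^2\frac\chi2=\frac{y\,\xi}{x(1-\xi)},\qquad 1-s=\frac{x-\xi}{x(1-\xi)} .
$$

By the spin-one rotation matrices, the average of $\rho_\ell(-\mathbf n_\nu)$ over $\phi$ is $(1-s)^2\rho_\ell+2s(1-s)\rho_L+s^2\rho_\nu$. Hence

$$
K_L=\frac{\alpha}{\pi}\frac{y^2}{x^2}\int_0^x\frac{(x-\xi)\,d\xi}{(y+\xi)^2},\qquad
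K_\nu=\frac{\alpha}{2\pi}\frac{y^3}{x^2}\int_0^x\frac{\xi\,d\xi}{(y+\xi)^2}, \tag{9}
$$

which evaluate to the expressions in (4).

The lepton mass matters only for collinear photons, which feed $K_\ell$ alone. It sets the limit $\xi>\xi_0=m^2y/(M^2x)$ and adds the usual quasi-collinear term [21]:

$$
\begin{aligned}
k(x)&=\int_{\xi_0}^xd\xi\Big[\frac{y\,[x^2+(1-\xi)^2]}{\xi\,(y+\xi)^2}-\frac{2m^2}{M^2\xi^2}\Big]\\
&=\frac{1+x^2}{y}(L+2\ln x-x)-2x-y(x+\ln y)-\frac{2x}{y}.
\end{aligned} \tag{10}
$$

Collecting terms gives (4). Virtual corrections, weak ones included, contribute only at $x=1$ and only to $K_\ell$. They are fixed by the normalization in (7), which gives the plus prescription.

### 3.2 The region of the peak

Take $|t|\gg1/M$. Events with a hard recoil give a spectrum that is smooth at $p_T=M/2$ and do not contribute at leading power. The relevant region is

$$
\epsilon\equiv2p_T-M\ \sim\ q_T\ \sim\ 1/|t|\ \ll\ M,\qquad\Gamma\ll M,
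$$

where $q_T$ is the recoil. No ordering between $\Gamma$ and $1/|t|$ is assumed. The weight in (2) reduces to $e^{-i\epsilon t}$.

Boost along the beam so that $\eta=0$. The lepton direction $\mathbf n$ is then transverse, and at leading power the $W$ velocity is $v=(1,\mathbf 0)$. Let $\mathbf k_X$ be the total transverse momentum of all radiation, and let $\Delta\eta$ be the neutrino rapidity.

Momentum balance gives $p_T^\nu=p_T+\mathbf n\cdot\mathbf k_X$. Expanding $m_{\ell\nu}^2=2p_Tp_T^\nu(\cosh\Delta\eta-\cos\Delta\phi)$ gives

$$
m_{\ell\nu}-M=\epsilon+\mathbf n\cdot\mathbf k_X+\tfrac18M\Delta\eta^2 . \tag{11}
$$

Since $\Delta\eta^2\sim1/(M|t|)$, the dependence on $\Delta\eta$ elsewhere is subleading, and odd powers integrate to zero.

Write the resonant propagator as an integral over the proper time $\tau$ of the $W$. The amplitude is a product of hard coefficients, beam-collinear matrix elements and

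$$
\int_0^\infty d\tau\;e^{i(m_{\ell\nu}-M)\tau-\Gamma\tau/2}\,
\langle X_s|\,T\,Y_2^\dagger Y_1\,e^{-ie\int J\cdot A}\,|0\rangle . \tag{12}
$$

Here $Y_{1,2}$ are the colour Wilson lines of the annihilating partons, with directions $n_{1,2}=(1,\pm\hat{\mathbf z})$. The classical electric current $J$ runs along these two lines to the production point $x_P$. It continues along the $W$ to the decay point $x_D=x_P+\tau v$, and then along the lepton. The $W$ charge is normalized to one, so the parton charges obey $Q_1+Q_2=1$.

Beam-collinear radiation and spectator exchange are the same as for a stable $W$. Their fields lie on the null planes through $x_P$, while the decay occurs inside the future light cone of $x_P$.

Now square (12), using primes for the conjugate amplitude, and insert (11). The integral over $\epsilon$ sets $\tau-\tau'=t$. The factor $e^{it\,\mathbf n\cdot\mathbf k_X}$ translates the amplitude by $b=(0,-t\mathbf n)$, after which the sum over radiation is unconstrained. The four vertices are at

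$$
x_P'=0,\qquad x_D'=\tau'v,\qquad x_P=b,\qquad x_D=b+\tau v . \tag{13}
$$

For $t>0$ and each parton channel, this gives

$$
\tilde\sigma=H\,B(t)\int d\Delta\eta\;e^{iMt\Delta\eta^2/8}\;e^{-\Gamma t/2}\int_0^\infty d\tau'\,e^{-\Gamma\tau'}\,S(\tau'+t,\tau'). \tag{14}
$$

Here $H$ collects the hard factors and $B$ is the product of beam functions at impact parameter $t$. The soft function $S(\tau,\tau')$ is the vacuum expectation value of the colour and electric Wilson lines of both amplitudes. Negative $t$ follows by complex conjugation.

### 3.3 Decoupling of QCD

At order $e^2$, $S$ contains one photon propagator. Its ends can attach in three ways.

**(a) Both ends on the classical currents.** This gives a number that multiplies the pure QCD soft function.

**(b) Both ends on light-quark loops.** This does not involve $J$, so it is the same as for a stable $W$.

**(c) One end on a classical current and one on a quark loop.** A loop with one photon and three gluons is allowed by Furry's theorem. From order $\alpha\alpha_s^3$, such terms could therefore couple the lepton to the QCD radiation. They do not, for the following reason.

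Let $C$ be charge conjugation and $R$ the reflection $z\to-z$. Both are symmetries of the QCD and QED Lagrangian and of its vacuum. The colour operator in $S$ is

$$
{\rm tr}\,\big\{\bar T[Y_1^\dagger Y_2](0)\;T[Y_2^\dagger Y_1](b)\big\}.
$$

Under $C$ each $Y$ goes to $Y^*$, which exchanges the labels 1 and 2 in this trace. Under $R$ the labels are exchanged again, and $b$ is unchanged. The operator is therefore invariant under $CR$. The rapidity regulator is chosen symmetric in the two beams.

Split each electric current into its $R$-even and $R$-odd parts. The $W$ and lepton paths lie in the plane $z=0$, so they are even. The odd part consists only of the two incoming lines, with charges $\pm(Q_1-Q_2)/2$.

Since $A_\mu$ is odd under $C$, the operator $\int J_{\rm even}\cdot A$ is odd under $CR$. Its correlator with the colour operator vanishes to all orders in $\alpha_s$. Class (c) thus involves only $J_{\rm odd}$, which is independent of $\tau$ and of the lepton. It too is the same as for a stable $W$.

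All dependence on the decay therefore comes from class (a), which can be computed with a free photon field.

### 3.4 The non-factorizable factor

Up to a constant phase, the Fourier transform of the current is

$$
J(k)=e^{ik\cdot x_P}j_P+e^{ik\cdot x_D}j_D,
$$

$$
j_P=\frac{v}{v\cdot k}-\frac{Q_1n_1}{n_1\cdot k}-\frac{Q_2n_2}{n_2\cdot k},\qquad
j_D=\frac{p_\ell}{p_\ell\cdot k}-\frac{v}{v\cdot k}. \tag{15}
$$

Each of the two pieces is conserved. For a free field and classical currents,

$$
\ln S_{\rm cl}=i\varphi[J]-i\varphi[J']-e^2\!\int\!\frac{d^3k}{(2\pi)^32\omega}
\Big[J'^*\!\cdot J-\tfrac12J^*\!\cdot J-\tfrac12J'^*\!\cdot J'\Big]. \tag{16}
$$

The phase $\varphi$ is the double integral of the current against $\delta((x-x')^2)$, and it cancels in (16). To see this, make the incoming lines slightly timelike. Any two distinct points on the path parton–$W$–lepton are then timelike separated. The phase receives only the mass counterterm, local vertex terms and the exchange between the two partons. After mass renormalization it is independent of $\tau$.

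The $j_Pj_P$ term of (16) depends only on $b$. Together with classes (b) and (c), it completes the soft function of a stable $W$. The $j_Dj_D$ term depends only on $x_D-x_D'=t(1,-\mathbf n)$ and is the soft factor of the decay. Keeping just these terms in (14) gives, by definition, the factorizable cross section.

For the cross term, write $k=\omega(1,\hat{\mathbf k})$, $c=\hat{\mathbf k}\cdot\mathbf n$ and $z=\hat{\mathbf k}\cdot\hat{\mathbf z}$. By (13),

$$
k\cdot(x_D-x_P')=\omega(\tau+tc),\qquad k\cdot(x_P-x_D')=\omega(tc-\tau').
$$

The cross term is therefore

$$
E=\frac{\alpha}{4\pi^2}\int d\Omega\;w\int_0^\infty\frac{d\omega}{\omega}
\Big[e^{i\omega(\tau+tc)}+e^{i\omega(tc-\tau')}-\cos\omega\tau-\cos\omega\tau'\Big], \tag{17}
$$

$$
w=-\omega^2j_P\cdot j_D=\frac{c}{1-c}\Big[\frac{Q_1}{1-z}+\frac{Q_2}{1+z}-1\Big]. \tag{18}
$$

In (18) all scalar products between a direction in $j_P$ and one in $j_D$ equal one, because the lepton is perpendicular to the beams. The function $w$ is integrable over the sphere, so the limit of massless partons and lepton is smooth.

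The bracket in (17) depends on the photon direction only through $c$. At fixed $c$ one has $z=\sqrt{1-c^2}\cos\psi$, and the average of $1/(1\mp z)$ over $\psi$ is $1/|c|$. Using $Q_1+Q_2=1$, the average of $w$ is the function $\bar w$ in (6). The individual quark charges have dropped out.

The frequency integral follows from

$$
\int_0^\infty\frac{d\omega}{\omega}\big(e^{i\omega a}-\cos\omega\tau\big)=-\ln\frac{|a|}{\tau}+\frac{i\pi}{2}\operatorname{sgn}a .
$$

With $r=\tau'/t$, $\tau=t(1+r)$ and $\tau+tc>0$, equation (17) becomes (6).

Inserting $e^E$ in (14) replaces $\int d\tau'e^{-\Gamma\tau'}=1/\Gamma$ by $F(\Gamma t)/\Gamma$. This factor is common to all parton channels, so it multiplies the whole factorizable result. This establishes (3) for $|t|\gg1/M$.

The remaining integral in (6) can also be done:

$$
E(r)=-\frac{\alpha}{2\pi}\Big[g\Big(\frac1{1+r}\Big)+g\Big(-\frac1r-i0\Big)\Big],
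$$

$$
\begin{aligned}
g(u)={}&\frac{(1+u)\ln(1+u)-(1-u)\ln(1-u)}{u}-2-2\ln2\,\ln(1+u)\\
&+2\,{\rm Li}_2\Big(\frac{2u}{1+u}\Big)-2\,{\rm Li}_2\Big(\frac{u}{1+u}\Big).
\end{aligned} \tag{19}
$$

### 3.5 Accuracy and checks

At fixed $t$ the non-factorizable correction vanishes linearly with $\Gamma$ [13]. For $|t|\gg1/M$, the neglected terms are suppressed by a further factor $1/(M|t|)$ or $\Gamma/M$. They are therefore of order $\alpha\Gamma/M$.

For $|t|\lesssim1/M$ the observable is inclusive on the scale $\Gamma$. The true interference and $F-1$ are then both of order $\alpha\Gamma/M$. Thus (3) holds in both ranges, order by order in $\alpha_s$. This is a power-counting statement, with the same standing as the error estimate of the pole expansion itself.

There are three analytical checks.

**Virtual correction.** Since $\int\bar w\,dc=2(1-\ln2)$, the term $\cos\omega\tau$ in (17) multiplies the amplitude by $\tau^a$, with $a=\frac\alpha\pi(1-\ln2)$. In momentum space this is a correction $-a\ln(M^2-iM\Gamma-m_{\ell\nu}^2)$. It agrees with the resonant logarithm in eq. (2.9) of [2] at $\hat t=\hat u=-M^2/2$.

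**Soft limit of the decay.** For $x\to1$, equation (4) gives $\frac{\alpha}{2\pi}k\to\frac\alpha\pi(L-2)/(1-x)$. This is the eikonal result obtained from $j_D$.

**Momentum-space calculation.** Let $D(\Delta)=1/(\Delta+i\Gamma/2)$, with $\Delta=m_{\ell\nu}-M$. The real-photon interference is proportional to $2\,{\rm Re}[D(\Delta+\omega)D(\Delta)^*]$. At fixed $\Delta$ it cancels against the virtual term, so only the recoil $\Delta\to\Delta+\omega c$ in (11) survives. Fourier transformation by residues gives, at $\mathcal O(\alpha)$,

$$
F-1=\frac{\alpha}{2\pi}\int dc\,\bar w\int_0^\infty\frac{d\omega}{\omega}\,(e^{i\omega ct}-1)
\Big[\frac{i\Gamma\,(e^{i\omega t}-1)}{\omega+i\Gamma}+\frac{2\Gamma^2}{\omega^2+\Gamma^2}\Big]. \tag{20}
$$

Define $G(c)=c\ln|c|-(1+c)\ln(1+c)$. For small $\Gamma t$, the two terms of the $\omega$ integral give $\Gamma t\,[-G(c)+i\pi|c|\,\theta(-c)]$ and $i\pi\Gamma t\,c$. Their sum reproduces (21) below, which is obtained from (5).

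## 4. Numerical results

The numbers in this section are values of closed expressions for $\alpha=1/137.036$ and $\Gamma=2.085$ GeV. No simulation or fit has been performed.

### 4.1 Displacement of the peak

For large $r$, $E(r)=\mathcal O(r^{-2})$. Expanding (5) and integrating (6) over $r$ at fixed $c$ gives, at first order in $\alpha$,

$$
F(\gamma)-1=\frac{\alpha\gamma}{2\pi}\int_{-1}^1dc\;\bar w(c)\,\big[-G(c)+i\pi c\,\theta(c)\big]+\mathcal O(\alpha\gamma^2\ln\gamma). \tag{21}
$$

For $c>0$ one has $\bar w=1$, so the imaginary part is $\alpha\gamma/4$. For the real part,

$$
\int_0^1\bar w\,G\,dc=\tfrac12-2\ln2,\qquad
\int_{-1}^0\bar w\,G\,dc=\tfrac12+2\ln^22-\frac{\pi^2}{6}.
$$

By (11) and (14), changing the mass and width at fixed normalization multiplies $\tilde\sigma$ by $\exp(-i\,\delta M\,t-\delta\Gamma\,|t|/2)$. For $1/M\ll|t|\ll1/\Gamma$, the interference is therefore equivalent to

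$$
\boxed{\;\delta M=-\frac{\alpha\Gamma}{4}=-3.8\ {\rm MeV},\qquad
\delta\Gamma=-\frac{\alpha\Gamma}{\pi}\Big(\frac{\pi^2}{6}-1+2\ln2-2\ln^22\Big)=-5.2\ {\rm MeV}\;} \tag{22}
$$

This range of $t$ carries the information on the peak when the recoil is much larger than $\Gamma$ and much smaller than $M$. The shifts do not depend on the lepton mass or rapidity, on the $W$ charge, or on the recoil distribution. Their relative corrections are of order $1/(M|t|)$ and $\Gamma|t|$, up to logarithms.

The dependence of the mass shift on $\gamma=\Gamma|t|$ can be kept exactly. From ${\rm Im}\,E=\frac\alpha2(1-r)\,\theta(1-r)$,

$$
\delta M(t)\equiv-\frac{{\rm Im}\,F}{t}=-\frac{\alpha\Gamma}{2}\,\frac{\gamma-1+e^{-\gamma}}{\gamma^2}. \tag{23}
$$

This always lies between $-\alpha\Gamma/4$ and zero.

| $\gamma$ | 0 | 0.25 | 0.5 | 1 |
|---|---|---|---|---|
| $\delta M$ (MeV) | −3.8 | −3.5 | −3.2 | −2.8 |

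Templates that omit the interference thus place the peak too high for a given mass. The resulting bias in a particular fit also depends on its window and on the treatment of the width.

The effect on the spectrum is of order $|\delta M\,t|$, which is below $10^{-3}$ for a recoil of 5 GeV. This is consistent with the small corrections found in [2], but it is not negligible for the mass. It is comparable to the uncertainty of about 3.5 MeV that ATLAS assigned jointly to weak and interference corrections in the $p_T$ fit [22].

Two related observables behave differently.

- **Transverse mass.** Equation (11) becomes $m_{\ell\nu}=m_T+M\Delta\eta^2/8$, with no recoil term. Then $b=0$ and the terms $tc$ are absent from (17). The frequency integral vanishes, so $F=1$.
- **$Z$ production.** At the peak $j_P$ is odd under $R$ and $j_D$ is even. Hence $\bar w=0$ and $F=1$. A closure test on $Z$ events is blind to (22), and the shift does not cancel in a $W/Z$ ratio.

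The effect comes entirely from the recoil against the interfering photon, which is dropped in the approximate phase space of eq. (2.19) of [2]. That paper reports agreement within 0.1% between its two phase-space treatments. Without QCD smearing, (22) predicts $\delta\Gamma/\Gamma=-0.25\%$ in the tail $\Gamma\ll\epsilon\ll M$. A numerical comparison in this tail would be a direct test, and I have not made it.

### 4.2 Comparison with the additive and factorized rules

The kernels $K_L$ and $K_\nu$ are non-negative by (9). Expanding $\ln y$ in powers of $x$ and integrating term by term gives

$$
\int_0^1K_L\,dx=\frac\alpha\pi\sum_{n\ge2}\frac{2}{n^2(n+1)}=\frac\alpha\pi\Big(\frac{\pi^2}3-3\Big),
$$

$$
\int_0^1K_\nu\,dx=\frac\alpha\pi\sum_{n\ge2}\frac{3}{(n-1)n^2(n+1)(n+2)}=\frac\alpha\pi\Big(\frac{61}{24}-\frac{\pi^2}4\Big).
$$

The three production spectra are non-negative and have the same integral $\sigma_{\rm tot}$. Dropping the last two terms in the bracket of (3) therefore changes the cross section in any region of $(p_T,\eta)$ by at most

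$$
\frac\alpha\pi\Big(\frac{\pi^2}{12}-\frac{11}{24}\Big)\,\sigma_{\rm tot}=8.5\times10^{-4}\,\sigma_{\rm tot}. \tag{24}
$$

This holds for any production dynamics. The dropped terms are also power suppressed at the peak, since both kernels vanish at $x=1$.

What remains is the simple product $\tilde\sigma=F\tilde K\,\tilde\sigma_\ell$. A factorized rule is thus correct when it is applied at fixed $t$, not at fixed $p_T$.

This also shows why the spread of the rules (1) does not bound their error. Set aside the production corrections and write (3) as $(1+\mathcal K)\sigma_{\rm QCD}$. Assume the most favourable case, $\sigma_{\rm EW,PS}=(1+\mathcal K)\sigma_{\rm PS}$. With $d=\sigma_{\rm QCD}-\sigma_{\rm PS}$,

$$
\sigma-\sigma_{\rm add}=\mathcal K\,d,\qquad
\sigma_{\rm mult}-\sigma_{\rm add}=d\,\Big(\frac{\sigma_{\rm EW,PS}}{\sigma_{\rm Born}}-1\Big). \tag{25}
$$

At a zero of $d$ the two rules coincide. Both then miss a term whose leading part is $\frac{\alpha}{2\pi}\int\frac{dx}{x}\,k(x)\,d(p_T/x)$, which is enhanced by $L$ and is in general non-zero.

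## 5. Conclusions

Equation (3) determines all resonant $\mathcal O(\alpha\alpha_s^n)$ corrections to the single-lepton spectrum that involve the decay, including the production–decay interference, in terms of production spectra. It can be applied directly to fixed-order or resummed QCD predictions of any order. The interference is a universal function of $\Gamma t$, and its leading effect is to move the Jacobian peak by $\delta M=-\alpha\Gamma_W/4$.

The result has four limits.

- The EW corrections to production are an input, at present known through $\mathcal O(\alpha\alpha_s)$.
- Terms of order $\alpha^2$, such as pair emission, are not complete.
- With a cut on the missing momentum, the kernels must be replaced by the unintegrated decay (8). The factor $F$ is unchanged if the cut lies well below $M/2$.
- The high-mass tail, also studied in [1], lies outside the pole expansion.
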